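\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\conf}{\mathrm{Conf}}
\newcommand{\harm}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Bnd}{\mathrm{Bnd}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cev}[1]{\overleftarrow{#1}}

\begin{document}

\title{A Short Proof of the Martin Representation for Transient Potential Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shwartz proved that on a transitive locally compact Markov shift with a transient potential, each positive Radon eigenmeasure of the Ruelle operator is a unique mixture of minimal Martin kernels, and that the mixing measure describes the limits of typical orbits. We give a short, self-contained proof. Convergence and representation come together out of one inequality, obtained by counting each orbit at its last visit to a set. No Choquet theory, excessive measures or martingales are needed. The corresponding theorem for positive eigenfunctions is also derived.
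\end{abstract}

\section{Introduction}
Let $(X^+,T)$ be a topological Markov shift (TMS) and let $\phi$ be a potential function on it. This paper concerns the positive eigenmeasures and eigenfunctions of the Ruelle operator
$$(L_\phi f)(x)=\sum_{y:Ty=x}e^{\phi(y)}f(y).$$

With finitely many states these are described by the theory of Ruelle and Bowen \cite{bowen}, which Sarig \cite{sarig99,sarig01} extended to recurrent potentials on countably many states. For transient potentials on locally compact shifts, Cyr \cite{cyr} constructed an eigenmeasure, and Thomsen \cite{thomsen} described the extremal ones when $\phi$ is Markovian. The general classification is due to Shwartz \cite{shwartz}. He introduced a compactification of $X^+$ with boundary $\M$, a family of measures $\mu_\omega$ ($\omega\in\M$) and a minimal boundary $\M_m\subseteq\M$. See \cite{bispo} for an identification of the boundary for extensions by hyperbolic groups.

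Our aim is a simpler proof of Shwartz's classification. For a transitive locally compact TMS and a $\lambda$-transient potential with summable variations, it consists of the following statements.
\begin{enumerate}
\item \underline{Existence:} The boundary is not empty, and each $\mu_\omega$ is a non-zero Radon measure with $L_\phi^*\mu_\omega=\lambda\mu_\omega$.
\item \underline{Unique representation:} Each positive Radon solution of $L_\phi^*\mu=\lambda\mu$ equals $\int_{\M_m}\mu_\omega\,d\nu(\omega)$ for exactly one finite measure $\nu$.
\item \underline{Convergence of orbits:} For $\mu$-a.e.\ $x$, the orbit $T^nx$ has a limit in $\M_m$, and $\nu$ is the distribution of this limit on the cylinder $[o]$ of the origin state. If $\mu=\mu_\omega$ with $\omega\in\M_m$, the limit is $\omega$.
\item \underline{Eigenfunctions:} If the two-sided shift is locally compact too, then positive $\lambda$-eigenfunctions with uniformly continuous logarithm exist. They correspond bijectively to the non-zero eigenmeasures of the reversed shift, and are uniquely represented on its minimal boundary.
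\end{enumerate}
Items 1--3 are Theorems 2.1, 3.1, 3.12 and 4.1 of \cite{shwartz}, and item 4 is Theorems 5.7, 5.10 and 5.12 there. We do not revisit the applications in the later sections of that paper.

The main work lies in items 2 and 3. In \cite{shwartz}, a representing measure on $\M$ is built from minima of excessive measures, their Riesz decompositions and a weak$^*$ limit. Passing to $\M_m$ and proving uniqueness require Choquet's theorem for lattice cones and a separate proof that $\M_m$ is Borel. Convergence is deduced last, through two more representation lemmas. For Markov chains there is another classical route, developed by Hunt \cite{hunt} and Dynkin \cite{dynkin} after Doob \cite{doob}; see also \cite{sawyer}. There convergence is proved first, by reversing the chain from a last exit time and bounding the crossings of a supermartingale.

We also begin with convergence, but need neither time reversal nor crossing estimates. Almost every orbit that meets a relatively compact set visits it for the last time exactly once. From this we obtain, for the Martin kernel $K$,
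$$\int_{[o]}\limsup_{n\to\infty}K(f,T^nx)\,d\mu(x)\leq\mu(f).$$
Applied to $f$ and $-f$, this gives both the convergence and the integral formula (Section \ref{sec:rep}). Restricting the formula to invariant sets gives minimality, measurability and uniqueness (Section \ref{sec:min}). Only basic measure theory is used.

Several ingredients are borrowed. The compactification is that of \cite{shwartz}, and last visits appear in \cite{hunt,dynkin} and implicitly in \cite[Lemma 4.5]{shwartz}. Lemma \ref{lem:last} is an analogue of Hopf's maximal ergodic lemma \cite{hopf}. We apply it with an invariant function as the threshold, as Keane and Petersen \cite{keane} do in their proof of Birkhoff's theorem; see \cite{tserunyan} for a related treatment of averages over preimages of probability-preserving maps. Recognizing minimal points by the limits of their own typical orbits is the idea behind Dynkin's space of exits. The duality in Section \ref{sec:fun} follows \cite{shwartz}, with a shorter proof of surjectivity.

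\subsection{Markov shifts, conformal measures and the Green's function}
Fix a countably infinite set $S$ and a matrix $\mathbb{A}\in\{0,1\}^{S\times S}$. A word or sequence is \textit{admissible} if $\mathbb{A}_{a,b}=1$ whenever $b$ immediately follows $a$ in it. The space $X^+$ consists of the admissible sequences $x=((x)_0,(x)_1,\dots)$. It carries the left shift $T$ and the metric $d(x,x')=2^{-\inf\{i:(x)_i\neq(x')_i\}}$. For an admissible word $w$, of length $|w|\geq1$, the \textit{cylinder} $[w]$ is the set of sequences beginning with $w$.

We write $x_k\to\infty$ if each compact set contains $x_k$ for only finitely many $k$. A set $A$ is \textit{invariant} if $T^{-1}A=A$, and a function $u$ is invariant if $u\circ T=u$. The compactly supported functions that are continuous, non-negative and continuous, or bounded and Borel form the classes $C_c$, $C_c^+$ and $B_c$ respectively. The restriction of a measure $\mu$ to $A$ is $\mu_{|A}$.

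For $\phi:X^+\to\mathbb{R}$, put $\phi_n=\sum_{i<n}\phi\circ T^i$, and let $\Var_m(\phi)$ be the supremum of $|\phi(x)-\phi(x')|$ over pairs sharing their first $m$ symbols.

\begin{defn}
For $\lambda>0$, the \textit{Green's function} is
$$G(f,x)=\sum_{n\geq0}\lambda^{-n}(L_\phi^nf)(x).$$
The cone $\conf(\lambda)$ of \textit{conformal measures} consists of the positive Radon measures $\mu$ such that $\mu(L_\phi f)=\lambda\mu(f)$ for all Borel $f\geq0$. Such a measure is \textit{extremal} if in each decomposition $\mu=\mu_1+\mu_2$ within the cone, both terms are multiples of $\mu$.
\end{defn}

\subsection{Standing assumptions}
The following hypotheses are in force throughout.
\begin{enumerate}[label={(A\arabic*)}]
\item Transitivity: for all $a,b\in S$, some admissible word leads from $a$ to $b$.
\item Local compactness: every row of $\mathbb{A}$ has finite sum.
\item Regularity: $V_m:=\sup_{n\geq1}\Var_{n+m}(\phi_n)\to0$ as $m\to\infty$.
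\item $\lambda$-transience: $G(f_*,x_*)<\infty$ for some $0\neq f_*\in C_c^+$ and some $x_*\in X^+$.
\end{enumerate}
Condition (A3) is Walters' condition. Since $V_m\leq\sum_{k>m}\Var_k(\phi)$, it follows from the summability of variations assumed in \cite{shwartz}. It implies that $\phi$ is uniformly continuous.

By (A1), the backward orbit $\bigcup_nT^{-n}\{x\}$ of every point is dense. By (A2), cylinders are compact and $L_\phi$ maps $C_c$ into itself, so conformality may be tested on $C_c$. Replacing $\phi$ by $\phi-\log\lambda$, \textit{we take $\lambda=1$ in all proofs}, and we write $L=L_\phi$.

\section{Martin boundary and its eigenmeasures}
\label{sec:boundary}
This section sets up the boundary $\M$ and the kernel $K$, and proves the following.

\begin{thm}
\label{thm:exist}
The boundary $\M$ is compact and non-empty. For $f\in C_c$, the kernel $K(f,\cdot)$ extends continuously to $X^+\cup\M$. For $\omega\in\M$, the formula $\mu_\omega(f)=K(f,\omega)$ defines a measure $\mu_\omega\in\conf(\lambda)$ with $\mu_\omega([o])=1$, and the map $\omega\mapsto\mu_\omega$ is injective.
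\end{thm}

\begin{lem}
\label{lem:green}
If $f\in B_c$ and $0\neq g\in C_c^+$, then $G(|f|,\cdot)\leq C\,G(g,\cdot)$ for some constant $C$. For each cylinder $[w]$, the function $G(1_{[w]},\cdot)$ is positive, finite and continuous.
\end{lem}
\begin{proof}
Backward orbits are dense, so the open sets $\{L^ng>0\}$ cover $X^+$. Thus $G(g,\cdot)>0$, and by compactness $|f|\leq c\sum_{n<N}L^ng$ for some $c$ and $N$. Since $G(L^ng,\cdot)\leq G(g,\cdot)$, we can take $C=cN$.

In particular $G(1_{[w]},x_*)<\infty$. The inequality $e^{\phi(x)}G(1_{[w]},x)\leq G(1_{[w]},Tx)$ extends finiteness to the dense backward orbit of $x_*$. If $x$ and $x'$ share their first $m\geq|w|$ symbols, termwise comparison gives $G(1_{[w]},x)\leq e^{V_m}G(1_{[w]},x')$. As $V_m\to0$, the function is finite and continuous everywhere.
\end{proof}

\begin{defn}
Fix an origin state $o\in S$. The \textit{Martin kernel} is
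$$K(f,x)=\frac{G(f,x)}{G(1_{[o]},x)},\qquad f\in B_c,\ x\in X^+.$$
It is bounded in $x$ by Lemma \ref{lem:green}. List the admissible words as $w_1,w_2,\dots$ and let $C_i$ be an upper bound for $K(1_{[w_i]},\cdot)$. The \textit{Martin compactification} $\widehat{X^+}$ is the completion of $X^+$ in the metric
$$\rho(x,x')=\sum_{i}\frac{|K(1_{[w_i]},x)-K(1_{[w_i]},x')|+|1_{[w_i]}(x)-1_{[w_i]}(x')|}{2^i(C_i+1)},$$
and the \textit{Martin boundary} is $\M=\widehat{X^+}\setminus X^+$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
The map $x\mapsto(K(1_{[w_i]},x),1_{[w_i]}(x))_i$ is a continuous injection of $X^+$ into the compact space $\prod_i([0,C_i]\times\{0,1\})$, and $\widehat{X^+}$ is the closure of its image. Compact subsets of $X^+$ have closed images, so $x_k\to\omega\in\M$ forces $x_k\to\infty$. Hence $\M$ is exactly the part of $\widehat{X^+}$ where all the coordinates $1_{[w_i]}$ vanish. It is therefore compact, and its points are separated by the coordinates $K(1_{[w_i]},\cdot)$. It contains the limit points of any sequence $x_k\to\infty$, and such sequences exist because $S$ is infinite.

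Each $f\in C_c$ is a uniform limit of linear combinations $f_j$ of cylinder indicators, all supported in one compact set $F$. Since $|K(f-f_j,\cdot)|\leq\|f-f_j\|_\infty\sup K(1_F,\cdot)$, the function $K(f,\cdot)$ extends continuously to $\widehat{X^+}$. The positive functional $K(\cdot,\omega)$ is a Radon measure giving mass $1$ to $[o]$. Finally,
$$K(f,x)-K(Lf,x)=f(x)/G(1_{[o]},x)$$
vanishes off a compact set, so $\mu_\omega(f)=\mu_\omega(Lf)$.
\end{proof}

By the monotone class theorem, $\omega\mapsto\mu_\omega(A)$ is Borel for each Borel set $A$. Thus $\int\mu_\omega\,d\nu(\omega)$ is a Radon measure for each finite measure $\nu$ on $\M$. An identity between such measures, once checked on $C_c$, holds on all Borel sets.

\section{Convergence to the boundary and integral representation}
\label{sec:rep}
Let $\Omega$ be the set of $x\in X^+$ for which $T^nx$ converges to a point of $\M$, and call that point $\Bnd(x)$. The set $\Omega$ and the map $\Bnd$ are Borel and invariant. For a Borel set $E\subseteq\M$ and $\mu\in\conf(\lambda)$, put
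$$\Omega_E=\{x\in\Omega:\Bnd(x)\in E\},\qquad\nu_\mu(E)=\mu([o]\cap\Omega_E).$$
Then $\nu_\mu$ is a finite measure on $\M$.

\begin{thm}
\label{thm:rep}
Let $\mu\in\conf(\lambda)$. Then $\mu(X^+\setminus\Omega)=0$, and for each Borel set $E\subseteq\M$,
\begin{equation}
\label{eq:rep}
\mu_{|\Omega_E}=\int_E\mu_\omega\,d\nu_\mu(\omega).
\end{equation}
In particular, $\mu=\int_\M\mu_\omega\,d\nu_\mu(\omega)$.
\end{thm}

The proof rests on one lemma. Its first part is standard.

\begin{lem}
\label{lem:last}
Let $\mu\in\conf(\lambda)$.
\begin{enumerate}[label={(\arabic*)}]
\item For $\mu$-a.e.\ $x$, we have $T^nx\to\infty$.
\item If $g\in B_c$ and every forward orbit meets the set $\{G(g,\cdot)\geq0\}$, then $\mu(g)\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
For a Borel set $D$, let $N_D=\sum_{n\geq0}1_D\circ T^n$ count the visits to $D$. Integrating the identity $1_DL^nf=L^n(f\cdot1_D\circ T^n)$ and summing over $n$ gives
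\begin{equation}
\label{eq:count}
\int_DG(f,x)\,d\mu(x)=\int fN_D\,d\mu\qquad\text{for Borel }f\geq0.
\end{equation}

(1) For $f=1_{[a]}$ and $D=[b]$, with $a,b\in S$, the left side is finite by Lemma \ref{lem:green}. So almost every orbit visits each $[b]$ finitely often.

(2) Let $F$ be compact, let $B=F\cap\{G(g,\cdot)\geq0\}$, and let
$$D=\{x\in B:T^nx\notin B\text{ for all }n\geq1\}.$$
An orbit is in $D$ precisely at its last visit to $B$. By (1), $N_D$ is therefore a.e.\ equal to the indicator of $B_+=\bigcup_{n\geq0}T^{-n}B$. Applying (\ref{eq:count}) to the positive and negative parts of $g$, which are integrable, we get
$$\int_{B_+}g\,d\mu=\int_DG(g,x)\,d\mu(x)\geq0.$$
As $F$ increases to $X^+$ along a sequence, so does $B_+$, by hypothesis. Dominated convergence gives $\mu(g)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
For $f\in C_c$, the functions
$$\overline f(x)=\limsup_{n\to\infty}K(f,T^nx),\qquad\underline f(x)=\liminf_{n\to\infty}K(f,T^nx)$$
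are bounded, Borel and invariant. Let $\epsilon>0$ and $g=f-(\overline f-\epsilon)1_{[o]}$. An invariant function is constant on backward orbits and so factors out of $G$. Hence
$$G(g,T^nx)=G(1_{[o]},T^nx)\left(K(f,T^nx)-\overline f(x)+\epsilon\right).$$
For each $x$ this is positive for some $n$, so $\mu(g)\geq0$ by Lemma \ref{lem:last}. Let $\epsilon\to0$, and repeat the argument for $-f$. The result is
$$\int_{[o]}\overline f\,d\mu\leq\mu(f)\leq\int_{[o]}\underline f\,d\mu.$$
Since $\underline f\leq\overline f$, both inequalities are equalities, and $K(f,T^nx)$ converges for a.e.\ $x\in[o]$. Taking for $f$ the countably many cylinder indicators, and recalling that $T^nx\to\infty$ a.e., we find that $\mu([o]\setminus\Omega)=0$.

If $A$ is an invariant Borel set, then $L(1_Af)=1_ALf$, so $\mu_{|A}$ is conformal as well. For this measure, the equality just proved reads
$$\mu_{|A}(f)=\int_{[o]\cap A}\overline f\,d\mu,\qquad f\in C_c.$$
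With $A=X^+\setminus\Omega$ the right side vanishes, so $\mu(X^+\setminus\Omega)=0$. With $A=\Omega_E$ we obtain (\ref{eq:rep}), because $\overline f(x)=\mu_{\Bnd(x)}(f)$ on $\Omega$.
\end{proof}

\section{The minimal boundary and uniqueness}
\label{sec:min}
The \textit{minimal boundary} is $\M_m=\{\omega\in\M:\mu_\omega\text{ is extremal}\}$. The rest of the classification is a consequence of (\ref{eq:rep}).

\begin{thm}
\label{thm:min}
The set $\M_m$ is Borel, and the following hold.
\begin{enumerate}[label={(\arabic*)}]
\item A point $\omega\in\M$ lies in $\M_m$ if and only if $T^nx\to\omega$ for $\mu_\omega$-a.e.\ $x$.
\item Each non-zero extremal conformal measure is a multiple of some $\mu_\omega$ with $\omega\in\M_m$.
\item Let $\mu\in\conf(\lambda)$. For $\mu$-a.e.\ $x$, the orbit $T^nx$ converges to a point of $\M_m$. Moreover, $\nu=\nu_\mu$ is the unique finite measure on $\M_m$ such that
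$$\mu(f)=\int_{\M_m}K(f,\omega)\,d\nu(\omega)\qquad\text{for all }f\in C_c.$$
\end{enumerate}
\end{thm}

Let $\M_*$ be the set of $\omega\in\M$ such that $\mu_\omega$ is carried by $\Omega_{\{\omega\}}$. Part (1) says that $\M_*=\M_m$.

\begin{lem}
\label{lem:exits}
The set $\M_*$ is Borel, and it carries $\nu_\mu$ for each $\mu\in\conf(\lambda)$.
\end{lem}
\begin{proof}
Let $U$ range over a countable base of $\M$. Since $\Omega_{\{\omega\}}=\bigcap_{U\ni\omega}\Omega_U$, the complement of $\M_*$ is the union of the Borel sets
$$Z_U=\{\omega\in U:\mu_\omega(X^+\setminus\Omega_U)>0\}.$$
Evaluating (\ref{eq:rep}), with $E=U$, on the set $X^+\setminus\Omega_U$ shows that $\nu_\mu(Z_U)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Let $\omega\in\M_*$. A conformal measure $\mu\leq\mu_\omega$ is carried by $\Omega_{\{\omega\}}$, so (\ref{eq:rep}) with $E=\{\omega\}$ shows that it is a multiple of $\mu_\omega$. Thus $\M_*\subseteq\M_m$.

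Conversely, let $\mu\neq0$ be extremal. By Theorem \ref{thm:rep}, $\mu([o])=\nu_\mu(\M)>0$, and we normalize this number to be $1$. For each Borel $E$, the measures $\mu_{|\Omega_E}$ and $\mu_{|\Omega_{\M\setminus E}}$ are conformal and mutually singular, and their sum is $\mu$. So one of them vanishes. Hence $\nu_\mu$ takes only the values $0$ and $1$, and since $\M$ is a compact metric space, $\nu_\mu=\delta_\xi$ for some $\xi$. Then $\mu=\mu_\xi$, and $\xi\in\M_*$ by Lemma \ref{lem:exits}. If we started with $\mu=\mu_\omega$, then $\omega=\xi$ by injectivity. Thus $\M_m=\M_*$ is Borel, and (1) and (2) hold.

Now let $\mu\in\conf(\lambda)$ be arbitrary. Lemma \ref{lem:exits} gives $\nu_\mu(\M\setminus\M_m)=0$. By Theorem \ref{thm:rep}, $\nu_\mu$ represents $\mu$, and $\mu$ is carried by $\Omega_{\M_m}$. If also $\mu=\int_{\M_m}\mu_\omega\,d\nu(\omega)$, then for Borel $E\subseteq\M_m$, part (1) gives
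$$\nu_\mu(E)=\int_{\M_m}\mu_\omega([o]\cap\Omega_E)\,d\nu(\omega)=\int_{\M_m}1_E(\omega)\,d\nu(\omega)=\nu(E).$$
This proves uniqueness.
\end{proof}

\section{The reversed shift and positive eigenfunctions}
\label{sec:fun}
As in \cite{shwartz}, the results on eigenfunctions need one more hypothesis:
\begin{enumerate}[label={(A\arabic*)},start=5]
\item Every column of $\mathbb{A}$ has finite sum.
\end{enumerate}
Let $\harm(\lambda)$ be the set of $h>0$ on $X^+$ such that $L_\phi h=\lambda h$ and $\log h$ is uniformly continuous. Call $h$ \textit{minimal} if all $h'\in\harm(\lambda)$ with $h'\leq h$ are multiples of $h$.

Let $X^-$ and $X$ be the spaces of admissible sequences indexed by $i\leq0$ and by $i\in\mathbb{Z}$, metrized as before with $|i|$ in place of $i$. A point $z\in X$ has projections $z^\pm\in X^\pm$. Fix $\phi^-:X^-\to\mathbb{R}$ and a uniformly continuous $\psi:X\to\mathbb{R}$ with
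\begin{equation}
\label{eq:cohom}
\phi(z^+)-\phi^-(z^-)=\psi(z)-\psi(Tz).
\end{equation}
Any such pair will do; one is constructed in the appendix.

Read from right to left, $X^-$ is the TMS of the transposed matrix. In this section $[w]$ denotes the set of $y\in X^-$ ending in $w$. The Ruelle operator of $\phi^-$ is $(L_-f)(y)=\sum_be^{\phi^-(yb)}f(yb)$, summed over the states $b$ that may follow $y$. For $y\in X^-$ and $x\in X^+$, let $y.x$ be their concatenation, with $(x)_0$ in position $0$. Put
$$\chi_x(y)=\chi(y,x)=\begin{cases}e^{-\psi(y.x)}&\text{if }y.x\text{ is admissible},\\0&\text{otherwise}.\end{cases}$$
This is the exponential of an involution kernel in the sense of \cite{baraviera}. By (A2) and (A5), fixing either variable gives a non-zero function in $C_c^+$.

\begin{thm}
\label{thm:fun}
Assume (A1)--(A5). Let $\cev K$ and $\cev\M_m$ be the Martin kernel and the minimal boundary of $(X^-,\phi^-)$.
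\begin{enumerate}[label={(\arabic*)}]
\item The linear map $(\pi\mu)(x)=\mu(\chi_x)$ is a bijection from the non-zero $\lambda$-conformal measures of $(X^-,\phi^-)$ onto $\harm(\lambda)$. Both $\pi$ and its inverse preserve order. This part does not require (A4).
\item The set $\harm(\lambda)$ is non-empty. For each $h\in\harm(\lambda)$, exactly one finite measure $\nu$ on $\cev\M_m$ satisfies
$$h(x)=\int_{\cev\M_m}\cev K(\chi_x,\xi)\,d\nu(\xi)\qquad\text{for all }x\in X^+.$$
The function $h$ is minimal if and only if $\nu$ is a point mass.
\end{enumerate}
\end{thm}

Summing (\ref{eq:cohom}) along an orbit shows that, if $|w|=n$ and $ywx$ is admissible,
\begin{equation}
\label{eq:kernel}
e^{\phi_n^-(yw)}\chi(yw,x)=e^{\phi_n(wx)}\chi(y,wx).
\end{equation}
We first use this to check that the previous sections apply to the reversed shift.

\begin{lem}
\label{lem:reverse}
The pair $(X^-,\phi^-)$ satisfies (A1)--(A4).
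\end{lem}
\begin{proof}
Conditions (A1) and (A2) for $X^-$ follow from (A1) and (A5). By (\ref{eq:kernel}), $\phi_n^-(yw)=\phi_n(wx)+\psi(yw.x)-\psi(y.wx)$. Altering $y$ outside its last $m$ symbols changes this by at most twice the modulus of continuity of $\psi$ at $2^{-m}$, which gives (A3). Summing (\ref{eq:kernel}) over $w$ and $n$ gives $\sum_n(L_-^n\chi_x)(y)=G(\chi(y,\cdot),x)<\infty$, which is (A4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fun}]
\underline{The range of $\pi$:} Let $\mu\neq0$ be conformal on $X^-$ and let $h=\pi\mu$. If $vx$ is admissible and $|v|=k\geq1$, then (\ref{eq:kernel}) gives $L_-^k(1_{[v]}\chi_x)=e^{\phi_k(vx)}\chi_{vx}$. Hence
\begin{equation}
\label{eq:cyl}
\mu(1_{[v]}\chi_x)=e^{\phi_k(vx)}h(vx).
\end{equation}
If $vx$ is not admissible, the left side is zero. Summing over $v$ with $k=1$ yields $h=Lh$. By the uniform continuity of $\psi$, for each $\epsilon>0$ we have $h(x)\leq e^\epsilon h(x')$ whenever $d(x,x')$ is small enough. The sets $\{\chi_x>0\}$ form a countable cover of $X^-$, so $h$ is positive somewhere, hence on an open set. Since $h=Lh$ and backward orbits are dense, $h$ is positive everywhere. Thus $h\in\harm(\lambda)$.

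\underline{Injectivity and order:} The values (\ref{eq:cyl}) determine each measure $\chi_x\mu$, and hence $\mu$. Likewise, $\pi\mu'\leq\pi\mu$ implies $\chi_x\mu'\leq\chi_x\mu$ on cylinders, so $\mu'\leq\mu$. The converse is immediate.

\underline{Surjectivity:} Let $h\in\harm(\lambda)$. For each admissible word $w$, choose $y_w$ and $x_w$ with $y_wwx_w$ admissible, and set
$$\mu_n=\sum_{|w|=n}c_w\delta_{y_ww},\qquad c_w=\frac{e^{\phi_n^-(y_ww)}h(wx_w)}{\chi(y_w,wx_w)}.$$
If $wx$ is admissible, (\ref{eq:kernel}) gives
$$c_w\chi(y_ww,x)=e^{\phi_n(wx)}h(wx_w)\frac{\chi(y_w,wx)}{\chi(y_w,wx_w)}=e^{o(1)}e^{\phi_n(wx)}h(wx)$$
as $n\to\infty$. The error is uniform in $w$ and $x$, because $\psi$ and $\log h$ are uniformly continuous. Fix an admissible $vx$ with $|v|=k$, sum over the words $w$ ending in $v$, and use $L^{n-k}h=h$. This gives
$$\mu_n(1_{[v]}\chi_x)\longrightarrow e^{\phi_k(vx)}h(vx).$$
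Since $\chi_x$ is bounded away from zero on $[v]$, the measures $\mu_n$ are uniformly bounded on each cylinder. A subsequence therefore converges weak$^*$ to a Radon measure $\mu$ satisfying (\ref{eq:cyl}), and $\mu(\chi_x)=(Lh)(x)=h(x)$. For $b\in S$ with $vbx$ admissible, (\ref{eq:kernel}) gives $L_-(1_{[vb]}\chi_x)=e^{\phi(bx)}1_{[v]}\chi_{bx}$. So $L_-^*\mu$ also satisfies (\ref{eq:cyl}) for all words of length at least $2$. These values determine the measure, so $L_-^*\mu=\mu$. This proves (1).

\underline{Representation:} By Lemma \ref{lem:reverse}, Theorems \ref{thm:exist} and \ref{thm:min} hold on $X^-$. Transporting them by $\pi$ gives existence and the unique representation. Since $\pi$ preserves order in both directions, $h$ is minimal exactly when $\pi^{-1}h$ is extremal, that is, when $\nu$ is a point mass.
\end{proof}

\appendix
\section{Appendix}
The following construction is due to Sinai \cite{sinai}; see also \cite{bowen}.

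\begin{lem}
There exist $\phi^-:X^-\to\mathbb{R}$ and a uniformly continuous $\psi:X\to\mathbb{R}$ satisfying (\ref{eq:cohom}).
\end{lem}
\begin{proof}
Write $\phi(z)$ for $\phi(z^+)$. Let $z'\in X$ agree with $z$ in all negative positions and continue with a fixed admissible sequence that depends only on $(z)_{-1}$. Define
$$\psi(z)=\sum_{k\geq1}\left(\phi(T^{-k}z')-\phi(T^{-k}z)\right).$$
Each term is uniformly continuous, and the sum over $m<k\leq m+n$ is at most $V_m$ in absolute value. So the series converges uniformly and $\psi$ is uniformly continuous. Moreover,
$$\phi(z)-\psi(z)+\psi(Tz)=\phi(T^{-1}(Tz)')+\sum_{k\geq1}\left(\phi(T^{-k-1}(Tz)')-\phi(T^{-k}z')\right).$$
The right side depends only on $z^-$, and we take it as $\phi^-(z^-)$.
\end{proof}

\end{document}
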